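# Delayed feedback beats open-loop flashing for every delay and every ensemble size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have shown that a well-chosen delay lets a large feedback-controlled flashing ratchet match the velocity of optimal periodic switching. We prove that delayed feedback can always do strictly better. For every particle number $N$, implementation delay $t_1$ and measurement interval $t_2$, we construct an on–off protocol that is faster than every open-loop protocol, periodic or not. Its gain in velocity is at least $ce^{-\Lambda t_1}/[(1+t_2)N]$. Conversely, no protocol gains more than $Ce^{-\lambda t_1}/\sqrt N$. The constants depend only on the potential. The order $N^{-1/2}$ is attained by symmetric potentials, and the order $1/N$ is exact for positive delay if the open-loop optimum is periodic and nondegenerate.

## Introduction

A flashing ratchet transports Brownian particles by switching a periodic, asymmetric potential on and off [1]. When many particles share one switch, it is natural to ask how much velocity can be gained by watching them.

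Cao, Dinis and Parrondo [2] switched the potential on whenever the mean force was positive. This rule is optimal for one particle but stalls for large ensembles, a defect that thresholds remove [3]. Feito and Cao [4] argued that feedback has no advantage at $N=\infty$ and left the optimum for finite $N>1$ open. The case $N=2$ without delay was later solved numerically [5].

Any real controller acts on old data. Craig, Long, Parrondo and Linke [6] simulated the rule of [2] with a delay. For $N<10^3$ it fell behind periodic switching at delays of about $0.03$–$0.05\,L^2/D$. For large $N$, a tuned delay synchronized the ensemble and recovered the best periodic velocity, as was also found in [7]. A rule based on the expected displacement [8] was realized experimentally [9]. The best delayed protocols we know of come from reinforcement learning [10], for $N\le32$ and delays up to $0.05\,L^2/D$. These studies do not decide whether feedback remains useful for larger ensembles or longer delays, nor do they limit what a better rule could gain.

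In mean-field control, convergence to an open-loop optimum is known [11]. Rates $N^{-1/2}$ have been obtained for discounted or finite-horizon problems [12,13], and $1/N$ for individually controlled particles where the value function is smooth [14]. These results bound the gain from above and involve no delay.

Here we bound the long-time gain from both sides, for all $N$ and all delays. The main step is the lower bound. Our protocol forecasts the particle distribution across the delay, as in Smith's predictor [15], and re-solves the open-loop problem after each measurement. Such replanning is known to be no worse than open-loop control [16]. We show that it is strictly better, by a quantified amount, without having to know the optimal open-loop protocol.

## Model

In units $L=kT=\gamma=D=1$, the positions obey

$$dx_i=\beta(t)F(x_i)\,dt+\sqrt2\,dB_i,\qquad i=1,\dots,N,\tag{1}$$

where the $B_i$ are independent Brownian motions and $\beta(t)\in\{0,1\}$. The potential $V$ has period 1, and $F=-V'$ has bounded variation. We call $V$ *single-well* if the circle splits into one arc with $F>0$ and one with $F<0$. The main example is the sawtooth of [6], with $V=V_0x/a$ on $[0,a]$ and $V=V_0(1-x)/(1-a)$ on $[a,1]$.

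We use the two delays of [6].

1. *Implementation delay $t_1$.* For every $s$, the path of $\beta$ up to time $s+t_1$ is determined by the history $\mathcal F_s$ up to time $s$. Memory and randomization are allowed.
2. *Measurement interval $t_2$.* Only positions at multiples of $t_2$ are used, and $t_2=0$ means continuous observation.

The controller may answer a measurement with a timetable of future switches. The single on/off cue of [6] is a special case.

Let $\mu_t=N^{-1}\sum_i\delta_{x_i(t)}$ on the circle, and write $\langle\mu,f\rangle=\int f\,d\mu$. The mean center-of-mass displacement and velocity are

$$X_T=E\int_0^T\beta(t)\langle\mu_t,F\rangle\,dt,\qquad v_{CM}=\liminf_{T\to\infty}X_T/T .$$

A *schedule* is a deterministic measurable function $b(t)\in[0,1]$. Let $P^b_{s,t}$ be the one-particle transition operator under $b$, acting on functions to its right and on measures to its left. Let $S_t$ be the free heat semigroup. For a horizon $T$, set

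$$\phi^b_t=\int_t^Tb(r)P^b_{t,r}F\,dr,\qquad w^b_t=1+(\phi^b_t)' .$$

Thus $\phi^b_t(x)$ is the expected remaining displacement of a particle at $x$. The backward Kolmogorov equation gives

$$-\partial_t\phi=\phi''+bFw,\qquad-\partial_tw=w''+b(Fw)',\qquad\phi_T=0,\quad w_T=1.\tag{2}$$

Subtracting the equations for two schedules yields

$$\phi^{\tilde b}_t-\phi^b_t=\int_t^T(\tilde b-b)(r)\,P^b_{t,r}(Fw^{\tilde b}_r)\,dr.\tag{3}$$

The best open-loop displacement and velocity are

$$W_T(\mu)=\sup_b\langle\mu,\phi^b_0\rangle,\qquad v_{ol}=\lim_{T\to\infty}W_T(\mu)/T .$$

Lemma 2 shows that the limit exists and does not depend on $\mu$. Since all schedules compete, $v_{ol}$ is at least the periodic optimum $v_{opt}$ used as the benchmark in [6]. The *gain* is

$$G(N,t_1,t_2)=\sup v_{CM}-v_{ol},$$

where the supremum runs over all protocols with the given delays.

## Results

Constants $c,C,\lambda,\Lambda,\kappa,K$ are positive and depend only on $V$. The values of $c$ and $C$ may change from line to line.

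**Theorem 1.** *Let $V$ be single-well with $v_{ol}>0$. This includes every sawtooth with $V_0>0$ and $0<a<1/2$. For all $N\ge1$, all $t_1,t_2\ge0$ and any initial positions,*

$$\frac{c\,e^{-\Lambda t_1}}{(1+t_2)N}\ \le\ G(N,t_1,t_2)\ \le\ \frac{C\,e^{-\lambda t_1}}{\sqrt N}.\tag{4}$$

*The upper bound holds for every $F$ of bounded variation.*

The second theorem concerns the two powers of $N$. We say that the open-loop optimum is *periodic and nondegenerate* if there is a schedule $b^\circ$ of period $\tau$ such that, for all $b$, all $\mu$ and all horizons $T=J\tau$ with $J$ an integer,

$$\langle\mu,\phi^b_0\rangle\le v_{ol}T+C-c\sum_{j=0}^{J-2}d_j^2,\qquad d_j=\min_\theta\int_{j\tau}^{(j+2)\tau}|b(t)-b^\circ(t+\theta)|\,dt.\tag{5}$$

In words, timing errors have at least a quadratic cost. This condition involves neither $N$ nor feedback.

**Theorem 2.** *Fix $t_1$ and $t_2$.*

*(i) If $V$ is even and nonconstant, for example the sawtooth with $a=1/2$, then $\sqrt N\,G$ stays between two positive constants for all $N$.*

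*(ii) If $V$ is as in Theorem 1, (5) holds and $t_1>0$, then $NG$ stays between two positive constants for all $N$.*

**Uniform estimates:** We first need bounds that hold however rapidly the potential is switched.

**Lemma 1.** *For all schedules $b,\tilde b$, horizons $T$ and probability measures $\mu$:*

*(a) Transition densities over times of at least 1 lie in $[c,C]$, and*
$$\|(P^b_{s,t}f)'\|_\infty\le C\big(1+(t-s)^{-1/2}\big)e^{-\lambda(t-s)}\|f\|_\infty .$$

*(b) $c\le w^b_t\le C$ and $|(w^b_t)'|\le C$.*

*(c) The function $\sigma(t)=\langle\mu P^b_{0,t},Fw^{\tilde b}_t\rangle$ satisfies $|\sigma|\le K$ and is $K$-Lipschitz on $[1,T]$. On $[\delta,T]$ it is Lipschitz with a constant depending only on $V$ and $\delta>0$.*

*Proof.* The constants will depend only on $\|F\|_\infty$ and the total variation of $F$, so by mollification we may take $F$ smooth.

Aronson's theorem [17] states that, for a bounded measurable drift, the transition density on the line over a time $u\le1$ lies between $cu^{-1/2}e^{-C(x-y)^2/u}$ and $Cu^{-1/2}e^{-c(x-y)^2/u}$. This gives the density bounds. The lower bound shows that each unit of time shrinks $\operatorname{osc}f=\sup f-\inf f$ by a fixed factor.

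Duhamel's formula, the estimate $\|(S_uf)'\|_\infty\le u^{-1/2}\|f\|_\infty$ and Gronwall's inequality for the kernel $u^{-1/2}$ give the gradient bound for $t-s\le1$. Combining it with the decay of the oscillation proves (a).

Both the density $\rho_t$ of $\mu P^b_{0,t}$ and, by (2), the function $w_{T-t}$ are probability densities solving an equation $\partial_tq=q''-\alpha(t)(Fq)'$ with $|\alpha|\le1$. Aronson's bounds give $c\le w\le C$, and a bound on $\rho_t$ for $t\ge\delta/2$. For $0<t-s\le1$,

$$q_t'=(S_{t-s}q_s)'-\int_s^t\alpha(r)\big(S_{t-r}[Fq_r'+F'q_r]\big)'dr .$$

The heat kernel $H_u$ on the circle satisfies $\sup_x\int_0^1|H_u'(x)|\,du<\infty$. Indeed, on the line $\int_0^\infty|H_u'(x)|\,du=1/2$ for $x\ne0$, and the periodic images add a bounded amount. The term containing $F'$ is therefore at most $C\sup q\int|F'|$, and

$$\|q_t'\|_\infty\le\|(S_{t-s}q_s)'\|_\infty+C\sup_{s\le r\le t}\|q_r\|_\infty+C\int_s^t(t-r)^{-1/2}\|q_r'\|_\infty\,dr .$$

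Gronwall's inequality bounds $\rho_t'$ for $t\ge\delta$. It bounds $w'$ at all times, because $w$ starts from a constant. This proves (b).

Finally, with $w=w^{\tilde b}$,

$$\dot\sigma=-\int F'(w\rho'-\rho w')-b\int Fw\,(F\rho)'-\tilde b\int F\rho\,(Fw)' .$$

Each term is bounded by the preceding estimates, which proves (c). ∎

**The open-loop optimum:** Call a schedule *simple* if it takes only the values 0 and 1 and has finitely many switches, all at rational times.

**Lemma 2.**

*(a) The supremum $W_T(\mu)$ is attained, and simple schedules approach it.*

*(b) The limit $v_{ol}$ exists, and $|W_T(\mu)-v_{ol}T|\le C$.*

*(c) If $b\equiv0$, if $b\equiv1$, or if $V$ is even, then $|\phi^b_t|\le C$.*

*(d) The sawtooth with $V_0>0$ and $a<1/2$ has $v_{ol}>0$.*

*Proof.* (a) Let $b_n\to b$ weakly\* in $L^\infty(0,T)$. By (3), $\langle\mu,\phi_0^{b_n}-\phi_0^b\rangle=\int(b_n-b)\sigma_n$, where the functions $\sigma_n$ are precompact in $L^1$ by Lemma 1(c). The integral therefore tends to zero. Schedules form a weakly\* compact set in which the simple ones are dense, and (a) follows.

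(b) Since $|\phi'|\le C$, we have $\sup_\mu W_T-\inf_\mu W_T\le C$. Splitting and concatenating schedules shows that $\sup_\mu W_T$ is subadditive in $T$ and $\inf_\mu W_T$ is superadditive. By Fekete's lemma they have a common growth rate $v_{ol}$, and $v_{ol}T$ lies between them.

(c) It suffices to show that $\phi^b_t$ vanishes somewhere. For $b\equiv0$ it is zero. For $b\equiv1$ it has zero mean in the invariant density proportional to $e^{-V}$, because $F$ does. For even $V$ it is odd.

(d) We use the standard slow-flashing limit [1]. With long off and on phases, the displacement per cycle tends to $\int_0^1\phi\,dx$, where $\phi$ is the stationary solution of (2) for $b\equiv1$. It is determined by $1+\phi'=e^V/\int e^V$ and $\int\phi\,e^{-V}=0$. With $z=V_0/2$, integration gives

$$\int_0^1\phi\,dx=(1-2a)\Big(\frac{\coth z}2-\frac1z+\frac z{2\sinh^2z}\Big)=\frac{1-2a}{2z\sinh^2z}\sum_{n\ge3}\Big(\frac n2-1\Big)\frac{(2z)^{2n}}{(2n)!},$$

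which is positive. ∎

**Survival of information:** By (3), the benefit of a little extra on-time for a particle at $x$ is $F(x)w(x)$. This function changes sign only twice. As a result, diffusion cannot erase it faster than exponentially.

**Lemma 3.** *Let $V$ be single-well and let $w$ obey the bounds of Lemma 1(b). For every schedule,*
$$\|P^b_{s,t}(Fw)\|_\infty\ge ce^{-\kappa(t-s)}.$$

*Proof.* We adapt the determinant argument of Karlin and McGregor [18]. Put $f_1=|F|w$, $f_2=Fw$ and $f_3=-V|F|w$. Then

$$\Delta(y_1,y_2,y_3):=\det[f_j(y_i)]=\det\big[1,\ \operatorname{sgn}F(y_i),\ -V(y_i)\big]\prod_{i=1}^3|F(y_i)|\,w(y_i).$$

The determinant on the right is twice the signed area of the triangle with vertices $(\operatorname{sgn}F(y_i),-V(y_i))$. As $y$ goes around the circle, this point climbs the right side of a rectangle and then descends its left side. Hence $\Delta\ge0$ for almost all cyclically ordered triples.

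Choose disjoint closed arcs $I_1,I_2,I_3$ in cyclic order on which $|F|\ge c$, with $F>0$ on the first two and $F<0$ on the third. Then $\Delta\ge c$ on $I_1\times I_2\times I_3$. Start three independent particles $Y_i$ at the centers $y_i$ of these arcs at time $s$. By multilinearity,

$$\det[P^b_{s,t}f_j(y_i)]=E\,\Delta\big(Y_1(t),Y_2(t),Y_3(t)\big).$$

Paths on which two particles meet contribute zero in total, because at the first meeting the conditional expectation of $\Delta$ is a determinant with two equal rows. All other paths keep their cyclic order and contribute nonnegatively. The expectation is thus at least $c$ times the probability that every $Y_i$ stays in $I_i$.

By Girsanov's theorem, a particle in the middle half of $I_i$ has probability at least $c$ of staying in $I_i$ for a unit time and ending in the middle half, whatever the schedule. Iterating shows that the determinant is at least $ce^{-\kappa(t-s)}$. Its first and third columns are bounded, so it is also at most $C\|P^b_{s,t}f_2\|_\infty$. ∎

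We also need a lower bound on sampling noise. Let $Y_1,\dots,Y_N$ be independent, with densities at least $c$. Let $|g'|\le C$, and put $\xi_i=g(Y_i)-Eg(Y_i)$. The function $g$ differs from any constant by at least $\frac14\operatorname{osc}g$ on an arc of length $c\operatorname{osc}g$. Therefore $E|\xi_i|\ge c(\operatorname{osc}g)^2$.

For independent centered variables, the Marcinkiewicz–Zygmund inequality [19] states that $E|\sum\xi_i|\ge cE(\sum\xi_i^2)^{1/2}$. Since $(\sum\xi_i^2)^{1/2}\ge N^{-1/2}\sum|\xi_i|$, we obtain

$$E\Big|\frac1N\sum_i\xi_i\Big|\ge\frac{c\,(\operatorname{osc}g)^2}{\sqrt N}.\tag{6}$$

**The protocol and the lower bound:** Let $h\in[1,1+t_2]$ be a multiple of $t_2$, with $h=1$ if $t_2=0$. Measure the positions at the times $s_k=kh$, and keep the potential off until time $t_1$. The protocol runs in identical rounds of $n$ measurements, with a tolerance $\eta>0$. Both $n$ and $\eta$ are fixed below.

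In the first round put $T_k=(n-k)h$. At time $s_k$, for $k=0,\dots,n-1$, the controller does the following.

1. It computes the forecast $m_k=\mu_{s_k}P^\beta_{s_k,s_k+t_1}$, using the switches already committed.
2. It takes the first simple schedule $b$, in a fixed enumeration, for which $\langle m_k,\phi^b_0\rangle\ge W_{T_k}(m_k)-\eta$ at horizon $T_k$.
3. It commits the first $h$ time units of $b$ to the interval $[s_k+t_1,s_{k+1}+t_1)$.

This protocol respects both delays and switches finitely often in any bounded time.

Write $E_k$ for expectation given $\mathcal F_{s_k}$. Under this conditioning, $\beta$ is fixed up to time $s_{k+1}+t_1$, and the particles move independently until then. Hence $\bar m:=E_km_{k+1}=m_kP^b_{0,h}$. If $r_k$ is the conditional mean displacement during the newly committed interval, step 2 gives

$$r_k+W_{T_{k+1}}(\bar m)\ge W_{T_k}(m_k)-\eta.\tag{7}$$

Write $T=T_{k+1}$. The function $W_T$ is a supremum of linear functions, so $E_kW_T(m_{k+1})\ge W_T(\bar m)$. The next lemma makes this inequality strict, uniformly in the history.

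**Lemma 4.** *Under the hypotheses of Theorem 1 there is a constant $R$, depending only on $V$, such that for $T\ge R$,*

$$E_kW_T(m_{k+1})\ge W_T(\bar m)+\Gamma,\qquad\Gamma=\frac{c\,e^{-4\kappa t_1}}N.\tag{8}$$

*Proof.* Fix the history up to $s_k$, and let $b^*$ attain $W_T(\bar m)$. For any probability measure $\nu$, put $\sigma_\nu(t)=\langle\nu P^{b^*}_{0,t},Fw^{b^*}_t\rangle$.

We use needle variations, as in Pontryagin's maximum principle. Suppose $\tilde b$ differs from $b^*$ only on $[t-\ell,t]\subset[1,T]$. Then $w^{\tilde b}_t=w^{b^*}_t$, so (3) and Lemma 1(c) give

$$\langle\nu,\phi^{\tilde b}_0\rangle\ge\langle\nu,\phi_0^{b^*}\rangle+\sigma_\nu(t)\int_{t-\ell}^t(\tilde b-b^*)\,dr-K\ell^2.\tag{9}$$

*The optimal plan has a moment of indifference.* Take $\nu=\bar m$ in (9) and let $\ell\to0$ at Lebesgue points of $b^*$. Optimality implies that, almost everywhere in $(1,T)$, $b^*=1$ where $\sigma_{\bar m}>0$ and $b^*=0$ where $\sigma_{\bar m}<0$.

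Suppose that the continuous function $\sigma_{\bar m}$ has no zero in $[2,R]$. Then $b^*$ is constantly 0 or constantly 1 there. By Lemma 2(c) it earns at most $C$ up to time $R$, with $C$ independent of $R$. Lemma 2(b) then gives

$$v_{ol}T-C\le W_T(\bar m)\le v_{ol}(T-R)+C.$$

Since $v_{ol}>0$, this is impossible for a sufficiently large $R$, which we now fix. Thus $\sigma_{\bar m}(t_*)=0$ for some $t_*\in[2,R]$.

*The next measurement breaks the tie.* Put

$$Y=\sigma_{m_{k+1}}(t_*)=\frac1N\sum_ig\big(x_i(s_{k+1})\big),\qquad g=P^\beta_{s_{k+1},s_{k+1}+t_1}P^{b^*}_{0,t_*}(Fw^{b^*}_{t_*}).$$

The function $g$ is fixed by the history up to $s_k$, and $E_kY=\sigma_{\bar m}(t_*)=0$. So $g$ vanishes somewhere, and Lemma 3 gives

$$\operatorname{osc}g\ge\|g\|_\infty\ge ce^{-\kappa(t_1+R)}.$$

By Lemma 1(a), $|g'|\le C$, and the $x_i(s_{k+1})$ have conditional densities at least $c$. Equation (6) yields

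$$A:=E_k|Y|\ge ce^{-2\kappa t_1}/\sqrt N .$$

*Acting on the sign of $Y$ gains displacement.* Set $\ell=A/(8K)$, which is less than 1. Suppose first that the average of $b^*$ on $[t_*-\ell,t_*]$ is at most $1/2$. Let $\tilde b=1$ on this interval when $Y>0$, and let $\tilde b=b^*$ otherwise. By (9),

$$W_T(m_{k+1})\ge\langle m_{k+1},\phi_0^{b^*}\rangle+\tfrac\ell2\max(Y,0)-K\ell^2 .$$

If the average exceeds $1/2$, set $\tilde b=0$ on the interval when $Y<0$. This gives the same inequality with $-Y$ in place of $Y$. Since $E_k\max(\pm Y,0)=A/2$, in both cases

$$E_kW_T(m_{k+1})\ge W_T(\bar m)+\frac{\ell A}4-K\ell^2=W_T(\bar m)+\frac{A^2}{64K}.$$

This proves (8). ∎

Lemma 4 applies to all but at most $R+1$ steps of a round. For the remaining steps we use (8) with 0 in place of $\Gamma$. Adding (7) and (8) over a round, and using $W_0=0$ and Lemma 2(b), we find

$$\sum_{k=0}^{n-1}Er_k\ge v_{ol}nh-C+(n-R-1)\Gamma-n\eta .$$

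This holds whatever the state at the start of the round. Choose $\eta=\Gamma/4$, and choose $n$ so large that the right side is at least $v_{ol}nh+n\Gamma/2$. Repeating the rounds gives $v_{CM}\ge v_{ol}+\Gamma/(2h)$. This is the lower bound in (4), with $\Lambda=4\kappa$.

**Upper bound; zero delay:** Now consider an arbitrary protocol. Following an idea of [11], we treat its realized path $\beta$ as a schedule. The resulting functions $\phi^\beta$ and $w^\beta$ depend on the future noise, so we estimate them path by path. For a signed measure $\nu$, define

$$\|\nu\|^2=\sum_{p\in\mathbb Z}\frac{|\langle\nu,e^{2\pi ipx}\rangle|^2}{1+4\pi^2p^2}.$$

Then $|\langle\nu,f\rangle|\le\|\nu\|\,(\|f\|_\infty+\|f'\|_\infty)$. Define the signed measure $Z_t$ by

$$\langle Z_t,f\rangle=\langle\mu_t,f\rangle-\langle\mu_0,S_tf\rangle-\int_0^t\beta(r)\langle\mu_r,F\,(S_{t-r}f)'\rangle\,dr.\tag{10}$$

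The right side is an average of $N$ one-particle terms, each bounded by $C\|f\|_\infty$ by Lemma 1(a). For deterministic $f$ of bounded variation, Itô's formula identifies these terms with $\sqrt2\int_0^t(S_{t-r}f)'(x_i(r))\,dB_i$. They are therefore centered and uncorrelated, even under feedback, and

$$E|\langle Z_t,f\rangle|^2\le C\|f\|_\infty^2/N.$$

Taking $f=Fe^{2\pi ipx}$ and summing over $p$ gives $E\|FZ_t\|^2\le C/N$, uniformly in $t$.

Definition (10) holds path by path, so we may insert $f=\beta(t)Fw^\beta_t$ and integrate over $t$. By (2), $\phi^\beta_r=\int_r^T\beta(t)S_{t-r}(Fw^\beta_t)\,dt$. Fubini's theorem and $w=1+\phi'$ then give the exact identity

$$\int_0^T\beta\langle\mu_t,F\rangle\,dt=\langle\mu_0,\phi^\beta_0\rangle+\int_0^T\beta\,\langle FZ_t,w^\beta_t\rangle\,dt .$$

The first term on the right is at most $v_{ol}T+C$ by Lemma 2(b). The last integrand is at most $C\|FZ_t\|$ by Lemma 1(b). Hence $G\le C/\sqrt N$. Delays only restrict the available protocols, so this proves the upper bound in (4) for $t_1\le2$.

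**Upper bound; finite delay:** Take any $h>0$, with $s_k=kh$ and $T=nh$, such that $\beta$ on $[s_k,s_{k+1}]$ is known at time $s_k$. The forecast error

$$e_k=\mu_{s_{k+1}}-\mu_{s_k}P^\beta_{s_k,s_{k+1}}$$

has zero total mass. Conditional independence gives $E_ke_k=0$ and $E_k\|e_k\|^2\le C/N$, with $C$ independent of $h$. By the definition of $\phi^\beta$, the conditional mean displacement in block $k$ equals

$$\langle\mu_{s_k},\phi^\beta_{s_k}-P^\beta_{s_k,s_{k+1}}\phi^\beta_{s_{k+1}}\rangle=\langle\mu_{s_k},\phi^\beta_{s_k}\rangle-\langle\mu_{s_{k+1}},\phi^\beta_{s_{k+1}}\rangle+\langle e_k,\phi^\beta_{s_{k+1}}\rangle .$$

Let $b_k$ be any schedule known at time $s_k$. Summing over $k$ and using $E_ke_k=0$, we obtain

$$X_T=E\langle\mu_0,\phi^\beta_0\rangle+\sum_{k=0}^{n-1}E\langle e_k,\phi^\beta_{s_{k+1}}-\phi^{b_k}_{s_{k+1}}\rangle.\tag{11}$$

Now let $h\le\min(1,t_1/2)$, and let $b_k$ agree with $\beta$ up to time $s_k+t_1$. Measure their later disagreement by

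$$\varepsilon_k=\int_{s_k+t_1}^Te^{-\lambda(r-s_k-t_1)}|\beta(r)-b_k(r)|\,dr\le\frac1\lambda,$$

with $\varepsilon_k=0$ if $s_k+t_1\ge T$. Since $e_k$ has zero mass, only the gradient of $\phi^\beta-\phi^{b_k}$ matters in (11). Equation (3) and Lemma 1 bound this gradient and give

$$X_T\le E\langle\mu_0,\phi^\beta_0\rangle+C(1+t_1^{-1/2})\,e^{-\lambda t_1}\sum_kE\big[\|e_k\|\,\varepsilon_k\big].\tag{12}$$

For $t_1\ge2$, take $h=1$. Then $X_T\le v_{ol}T+C+CTe^{-\lambda t_1}/\sqrt N$. This completes the proof of Theorem 1. ∎

**Symmetric potentials:** For Theorem 2(i), only the lower bound remains. Lemma 2(c) shows that $v_{ol}=0$ and that the first term on the right of (11) is bounded. Let $P^1$ denote evolution with the potential on, and put

$$\psi=\int_0^1P^1_{0,r}F\,dr,\qquad g=S_{t_1}\psi .$$

If $\psi$ were constant, applying the generator would give $P^1_{0,1}F=F$. Contraction of the oscillation would then force $F=0$. The heat flow annihilates no Fourier mode, so $g$ is nonconstant as well. Moreover $|g'|\le C$ by Lemma 1(b).

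Choose $h\ge t_1+1$, a multiple of $t_2$ if $t_2>0$. Keep the potential off, except for a pulse on $[s_{k+1}+t_1,s_{k+1}+t_1+1]$ whenever $\langle e_k,g\rangle>0$. For $k\le n-2$,

$$\phi^\beta_{s_{k+1}}=g\,\mathbf 1_{\{\langle e_k,g\rangle>0\}}+P^\beta_{s_{k+1},s_{k+2}}\phi^\beta_{s_{k+2}} .$$

The last term has gradient at most $Ce^{-\lambda h}$, by Lemmas 1(a) and 2(c). Take $b_k\equiv0$ in (11). By (6), each of these summands is at least

$$\big[c(\operatorname{osc}g)^2-Ce^{-\lambda h}\big]/\sqrt N,$$

and the final summand is zero. A large $h$, independent of $N$, makes the bracket positive. This proves (i). ∎

**A nondegenerate periodic optimum:** For Theorem 2(ii), only the upper bound remains. Constants in this proof may also depend on $t_1$. Choose $h\le\min(1,t_1/2)$ with $\tau/h$ an integer, and let $T=J\tau$. Evaluate the $d_j$ of (5) on the realized path $\beta$, and let $\theta_j\in[0,\tau]$ be the smallest minimizing phase.

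For each $k$, let $j$ be the largest index with $(j+2)\tau\le s_k+t_1$. The phase $\theta_j$ is known at time $s_k$, so we may continue $b_k$ beyond $s_k+t_1$ as $b^\circ(\cdot+\theta_j)$. For the boundedly many $k$ with no such $j$, we use $\varepsilon_k\le1/\lambda$.

Consecutive windows in (5) overlap in a full period. Hence $b^\circ(\cdot+\theta_l)$ and $b^\circ(\cdot+\theta_{l+1})$ differ by at most $d_l+d_{l+1}$ in $L^1$ per period. On window $i\ge j$, the $L^1$ distance from $\beta$ to $b^\circ(\cdot+\theta_j)$ is therefore at most $5\sum_{l=j}^id_l$. It follows that

$$\varepsilon_k\le C\sum_{l=j}^{J-2}e^{-\lambda\tau(l-j)}d_l .$$

Each $j$ occurs for boundedly many $k$, so the Cauchy–Schwarz inequality gives $\sum_k\varepsilon_k^2\le C(1+\sum_jd_j^2)$. Insert (5) into (12), and use $\|e_k\|\varepsilon_k\le\delta\varepsilon_k^2+\|e_k\|^2/(4\delta)$. For a small fixed $\delta$, the negative term in (5) absorbs all terms in $d_j^2$. What remains is $X_T\le v_{ol}T+C+CT/N$, which proves (ii). ∎

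## Experimental feasibility

The colloidal setup considered in [6] has $L^2/D\approx6$ s, with delays $t_1\approx0.01$ and $t_2\approx0.005$ in our units. Theorem 1 covers these values and any slower camera or processor. The controller must, however, be able to switch the potential between camera frames. Its computation is a one-particle Fokker–Planck forecast followed by a one-particle optimization. The $N$-dimensional Bellman equation of [5] is not needed.

We have not evaluated the constants, so (4) does not predict the size of the effect in a particular device. A rough estimate indicates where it is easiest to see. Thermal noise blurs a velocity measured over a time $T$ by about $\sqrt{2/(NT)}$. Resolving a gain of order $1/N$ then takes a time proportional to $N$. For a symmetric potential, the gain is of order $N^{-1/2}$ and there is no open-loop current, so the required time should not grow with $N$.

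## Concluding remarks

The synchronized mode found in [6,7] matches periodic flashing for large ensembles at selected delays. We have shown that delayed feedback can exceed the best open-loop velocity for every finite ensemble and every finite delay. In particular, the drop below the periodic velocity seen in [6] is a property of the switching rule, and a different rule avoids it.

The advantage is nevertheless limited. By (4), at fixed $t_2$, $\ln(1/G)$ grows in proportion to $t_1+\ln N$, up to constant factors. This also proves, with a rate, that feedback has no advantage over the best open-loop protocol as $N\to\infty$, as argued in [4].

The exact power of $N$ for the asymmetric sawtooth is not settled here. Unconditionally, the gain lies between the orders $1/N$ and $N^{-1/2}$. Theorem 2 reduces a proof of the $1/N$ law to the one-particle condition (5), which we have not verified for this or any other potential.
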